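\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathcal{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\eop}{\hfill\rule{5pt}{5pt}\par\medskip}

\begin{document}

\title{A short proof that the minimizers of the Kohn--M\"uller model
with soft austenite are periodic stripes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Kohn--M\"uller energy of twinned martensite in contact with
elastic austenite,
$$\EE(u)=\beta\|u(0,\cdot)\|^2_{H^{1/2}}+\int_0^L dx\int_0^h dy\,
\Big(|u_x|^2+\frac\eps2|u_{yy}|\Big),$$
on functions that are $h$-periodic in $y$ and satisfy $|u_y|=1$. Giuliani and
M\"uller showed that its minimizers are one-dimensional periodic sawtooth
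functions when $\beta(L/\eps)^{1/3}$ and $\eps L^2/h^3$ are small. We give a
short, elementary proof, which works for $\beta(L/\eps)^{1/3}\le 1/60$ and every
$h$. It rests on an inequality in one variable: the excess energy of a sawtooth
function controls the square of the force acting on its facets.
\end{abstract}

\section{Introduction}\label{sec1}

When surface tension competes with a long range interaction, the states of
lowest energy are often observed to be periodic. Proving this is hard, because
it requires a lower bound on the energy with no error term. In one dimension
such bounds come from convexity \cite{M93}, from reflection positivity
\cite{GLLa,GLLb}, or from the first variation \cite{DPS}. In higher dimensions
they are available for certain Ising models \cite{GS}, for related continuum
functionals \cite{GR,DR} and, in two recent preprints, for the Ohta--Kawasaki
and Yukawa energies \cite{Ra,Rb}.

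An early two-dimensional result of this kind is the theorem of Giuliani and
M\"uller \cite{GM} on the Kohn--M\"uller model of an austenite--martensite
interface \cite{KM92,KM94}. Their proof, the only one we know of, combines a
chessboard estimate with a delicate localization of the energy. In this paper we
prove the theorem without localizing. The idea is to compare the energy of a
configuration with the average of the one-dimensional energies of its vertical
slices, and to control the difference by a gradient inequality on each slice.
The tools are Fourier series, the equation $r''=\alpha^2r$ and the
Cauchy--Schwarz inequality. No result from the papers cited is used in the
proof.

\section{Definition of the model and main result}\label{sec2}

Let $\beta,\eps,h,L>0$ and $\TT=\RR/h\ZZ$. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the scalar product and the norm of $L^2(\TT)$, and set
\begin{equation}\label{H}
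H(f):=\|f\|^2_{H^{1/2}}=4\pi^2\sum_{k\in\ZZ}|k|\,|\hat f(k)|^2,\qquad
\hat f(k)=\frac1h\int_0^h f(y)\,e^{-2\pi iky/h}\,dy .
\end{equation}
A real function $u\in H^1((0,L)\times\TT)$ is \emph{admissible} if $|u_y|=1$
almost everywhere. Denoting its slices by $u(x):=u(x,\cdot)$, its energy is
\begin{equation}\label{E}
\EE(u)=\beta H(u(0))+\int_0^L\big(\|u_x(x)\|^2+\eps N(x)\big)\,dx ,
\end{equation}
where $N(x)=\frac12\int_\TT|u_{yy}|$ is half the total variation of
$u_y(x,\cdot)$. The two values of $u_y$ stand for the two variants of
martensite, so $N(x)$ counts the twin boundaries at distance $x$ from the
austenite. The three terms of (\ref{E}) account for the strain of the
austenite, the strain of the martensite and the twin boundaries.

Kohn and M\"uller \cite{KM92} compared two patterns: stripes, with energy per
unit area of order $(\eps\beta/L)^{1/2}$, and twins that branch as they approach
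$x=0$, with energy per unit area of order $(\eps/L)^{2/3}$. Conti \cite{C06}
showed that, for $h$ large, the better of the two is optimal up to a constant
factor; see \cite{C00} for the structure of branched minimizers and \cite{CZ}
for unequal volume fractions. For large $h$, stripes can therefore be optimal
only if $\beta\lesssim(\eps/L)^{1/3}$.

To describe the stripes, for an even integer $M\ge2$ let
\begin{equation}\label{w}
w_M(y)=\int_0^y\sign\Big(\sin\frac{\pi Mz}{h}\Big)dz,\qquad
E(M)=\frac{c_0\beta h^2}{M}+\eps LM,
\end{equation}
where $c_0=14\zeta(3)/\pi^2=1.70\ldots$ We shall see that $\EE(w_M)=E(M)$. Let
$E^*$ be the minimum of $E(M)$ over even $M\ge2$.

\medskip\noindent
{\bf Theorem 1.} {\it Suppose that $\beta L^{1/3}\eps^{-1/3}\le 1/60$. Then
every admissible $u$ satisfies
\begin{equation}\label{main}
\EE(u)\ge E^*+\frac12\int_0^L\|u_x(x)\|^2\,dx .
\end{equation}
The minimum of $\EE$ is $E^*$, and the minimizers are exactly the functions
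$$u(x,y)=A+w_{M^*}(y-y_0),$$
where $A,y_0\in\RR$ and $M^*$ minimizes $\EE(w_M)$ among even integers $M\ge2$.}

\medskip\noindent
{\bf Remark.} This contains Theorem 1 of \cite{GM}, where the threshold is not
explicit and $\eps L^2/h^3$ is also required to be small. We have not tried to
optimize the constant $1/60$.

\medskip
The proof has three steps. In Section \ref{sec3} we consider a sawtooth function
of one variable, and bound the force on its facets in terms of the excess of $H$
over its value for equally spaced corners. In Section \ref{sec4} we add the
surface energy, which makes the bound uniform in the number of corners. In
Section \ref{sec5} we observe that, as $x$ varies, each facet of $u(x)$ moves
rigidly. Hence only the force on the facets enters $\frac{d}{dx}H(u(x))$, and
one integration in $x$ gives (\ref{main}).

These steps replace the following parts of \cite{GM}: the chessboard estimate,
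the a priori bound on the number of corners, the partition into horizontal
strips, the comparison function, the BMO bound for the Hilbert transform, and
the analysis of four types of intervals.

Several of our ingredients are known. Part (i) of Lemma 1 below is proved in
\cite{GM} by reflection positivity. From \cite{GM,GLLa,GLLb} we take the idea of
writing the interaction as a superposition of exponential kernels, which appear
here as resolvents. Decoupling intervals by boundary conditions is the classical
Dirichlet--Neumann bracketing; see \cite{M93,ACO} for related arguments in
pattern formation. Averages of the fractional Laplacian over intervals of
constant slope occur in the optimality conditions of \cite{DPS}. Bounds on a
squared gradient by an energy excess are named after Polyak \cite{P} and
\L ojasiewicz, and the completion of the square in Section \ref{sec5} is in the
manner of Modica and Mortola \cite{MM}. What we believe to be new is part (ii)
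of Lemma 1, and the reduction of the theorem to it.

\section{Proof of the main result: first step}\label{sec3}

Let $\Lambda$ be the Fourier multiplier $2\pi|\xi|$, where $\xi=2\pi k/h$. By
Parseval's identity,
\begin{equation}\label{Lam}
H(f)=(f,\Lambda f),\qquad \|\Lambda f\|=2\pi\|f'\|\qquad
\text{for } f\in H^1(\TT).
\end{equation}
A \emph{sawtooth} is a Lipschitz function $v$ on $\TT$ whose derivative takes
the values $\pm1$ and has finitely many jumps $y_1,\dots,y_N$, the
\emph{corners}, which we label cyclically. Note that $N$ is even and $N\ge2$.
The \emph{facets} are the intervals $I_j=(y_j,y_{j+1})$. We call $h_j$ their
lengths, $m_j$ their midpoints and $s_j=-s_{j-1}$ the slopes of $v$ on them.

Let $P_v$ be the orthogonal projection of $L^2(\TT)$ that replaces a function by
its mean on each facet. Up to a constant factor, $P_v\Lambda v$ is the force on
the facets mentioned above.

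\medskip\noindent
{\bf Lemma 1.} {\it Let $v$ be a sawtooth with $N$ corners and let
$\Delta(v):=H(v)-c_0h^2/N$. Then:
\begin{itemize}
\item[\rm(i)] $\Delta(v)\ge0$, with equality if and only if all facets have the
same length;
\item[\rm(ii)] $\displaystyle \|P_v\Lambda v\|^2\le \frac{64N}{h}\,\Delta(v)$.
\end{itemize}}

\noindent{\sc Proof of Lemma 1.} Put $\ell=h/N$ and $S=\sum_j(h_j-\ell)^2$. For
$\alpha>0$ let $q_\alpha$ be the solution of $-q''+\alpha^2q=v'$ on $\TT$. Since
$4\int_0^\infty\xi^2(\xi^2+\alpha^2)^{-1}d\alpha=2\pi|\xi|$, we have
\begin{equation}\label{res}
\Lambda v=-4\int_0^\infty q_\alpha'\,d\alpha,\qquad
H(v)=4\int_0^\infty(v',q_\alpha)\,d\alpha .
\end{equation}
The first integral converges in $L^2(\TT)$ as an improper integral, by dominated
convergence for the Fourier coefficients.

We split $q_\alpha=p_\alpha+r_\alpha$, where $p_\alpha$ solves the same equation
on each facet and vanishes at the corners:
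$$p_\alpha(y)=\frac{s_j}{\alpha^2}
\Big(1-\frac{\cosh\alpha(y-m_j)}{\cosh(\alpha h_j/2)}\Big),\qquad y\in I_j .$$
Then $r_\alpha\in H^1(\TT)$ and $r_\alpha''=\alpha^2r_\alpha$ on each facet.
Integration by parts on the facets gives
$(p_\alpha',r_\alpha')+\alpha^2(p_\alpha,r_\alpha)=0$. Testing the equation for
$q_\alpha$ with $r_\alpha$, we therefore find
\begin{equation}\label{D}
D_\alpha:=\|r_\alpha'\|^2+\alpha^2\|r_\alpha\|^2=(v',r_\alpha).
\end{equation}

The quantity $D_\alpha$ governs both the energy and the force. For the energy,
the substitution $z=\alpha h_j/2$ gives
$$4\int_0^\infty(v',p_\alpha)\,d\alpha
=4\sum_j\int_0^\infty\frac{\alpha h_j-2\tanh(\alpha h_j/2)}{\alpha^3}\,d\alpha
=2\int_0^\infty\frac{z-\tanh z}{z^3}\,dz\ \sum_jh_j^2 .$$
By the expansion $z^{-1}\tanh z=\sum 8/(\pi^2n^2+4z^2)$, where $n$ runs over the
positive odd integers, the last integral equals $\sum 8/(\pi^2n^3)=c_0/2$. Since
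$\sum_jh_j^2=h^2/N+S$, (\ref{res}) and (\ref{D}) yield the identity
\begin{equation}\label{id}
\Delta(v)=c_0S+R,\qquad R:=4\int_0^\infty D_\alpha\,d\alpha\ge0 .
\end{equation}
For the force, note that $P_vp_\alpha'=0$, because $p_\alpha$ vanishes at both
ends of each facet. Hence
$\|P_vq_\alpha'\|=\|P_vr_\alpha'\|\le\sqrt{D_\alpha}$, and (\ref{res}) yields
\begin{equation}\label{force}
\|P_v\Lambda v\|\le4\int_0^\infty\sqrt{D_\alpha}\,d\alpha .
\end{equation}
We claim that
\begin{equation}\label{decay}
D_\alpha\le\frac{4S}{\ell^2\alpha^3}\qquad\text{for all }\alpha>0 .
\end{equation}

Let us first deduce the lemma from this claim. If $S=0$, then $R=0$ by
(\ref{decay}), so (i) follows from (\ref{id}). To get (ii), split the integral
in (\ref{force}) at $\alpha=4/\ell$. Using Cauchy--Schwarz below this value and
(\ref{decay}) above it,
$$\int_0^\infty\sqrt{D_\alpha}\,d\alpha
\le\Big(\frac4\ell\Big)^{1/2}\Big(\frac R4\Big)^{1/2}
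+\frac{2\sqrt S}{\ell}\int_{4/\ell}^\infty\frac{d\alpha}{\alpha^{3/2}}
=\frac{\sqrt R+2\sqrt S}{\sqrt\ell}.$$
Since $(\sqrt R+2\sqrt S)^2\le(1+4/c_0)(R+c_0S)\le4\Delta(v)$, we obtain (ii).

It remains to prove (\ref{decay}). Fix $\alpha$, and set $\rho_j=r_\alpha(y_j)$
and $t_j=\tanh(\alpha h_j/2)\in(0,1)$. On $I_j$,
$$r_\alpha(y)=\frac{\rho_{j+1}+\rho_j}2\,
\frac{\cosh\alpha(y-m_j)}{\cosh(\alpha h_j/2)}
+\frac{\rho_{j+1}-\rho_j}2\,\frac{\sinh\alpha(y-m_j)}{\sinh(\alpha h_j/2)} .$$
It follows that $\int_{I_j}r_\alpha=t_j(\rho_j+\rho_{j+1})/\alpha$ and
\begin{align*}
\int_{I_j}\big(|r_\alpha'|^2+\alpha^2r_\alpha^2\big)
=\big[r_\alpha r_\alpha'\big]_{y_j}^{y_{j+1}}
&=\frac\alpha2\Big(t_j(\rho_{j+1}+\rho_j)^2
+\frac{(\rho_{j+1}-\rho_j)^2}{t_j}\Big)\\
&\ge\alpha t_j(\rho_j^2+\rho_{j+1}^2).
\end{align*}
We sum over $j$ and recall that the slopes alternate. The two expressions for
$D_\alpha$ in (\ref{D}) give
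$$D_\alpha=\frac1\alpha\sum_js_j(t_j-t_{j-1})\rho_j,\qquad
D_\alpha\ge\alpha\sum_j(t_j+t_{j-1})\rho_j^2 .$$
Applying Cauchy--Schwarz to the first relation and inserting the second, we get
\begin{equation}\label{tt}
D_\alpha\le\frac1{\alpha^3}\sum_j\frac{(t_j-t_{j-1})^2}{t_j+t_{j-1}} .
\end{equation}
Let $a\le b$ be the lengths $h_{j-1},h_j$ in increasing order. As $\tanh$ is
concave on $[0,\infty)$ and vanishes at $0$, the smaller of $t_{j-1},t_j$ is at
least $a/b$ times the larger. So the $j$-th term of the sum in (\ref{tt}) is at
most
$$\Big(1-\frac ab\Big)^2=\frac1{\ell^2}\Big((\ell-a)+\frac ab\,(b-\ell)\Big)^2
\le\frac2{\ell^2}\big((h_{j-1}-\ell)^2+(h_j-\ell)^2\big).$$
Summing over $j$ gives (\ref{decay}).\eop

\section{Proof of the main result: second step}\label{sec4}

Regarded as a configuration independent of $x$, a sawtooth $v$ with $N$ corners
has energy $E^*+G(v)$, where
\begin{equation}\label{G}
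G(v):=\beta H(v)+\eps LN-E^*=\beta\Delta(v)+\big(E(N)-E^*\big).
\end{equation}
Both terms on the right are nonnegative. By Lemma 1(i), $\EE(w_M)=E(M)$, and
$G(v)=0$ if and only if $v=A+w_{M^*}(\cdot-y_0)$ with $A,y_0,M^*$ as in
Theorem 1.

The constant in Lemma 1(ii) grows with $N$, but for large $N$ the second term in
(\ref{G}) makes up for this. This is the only place where the smallness of
$\beta$ is used.

\medskip\noindent
{\bf Lemma 2.} {\it If $\beta L^{1/3}\eps^{-1/3}\le1/60$, then every sawtooth
$v$ satisfies
\begin{equation}\label{PL}
2\beta^2L\,\|P_v\Lambda v\|^2\le G(v).
\end{equation}}

\noindent{\sc Proof of Lemma 2.} If $N=2$, the two facets have equal length by
periodicity, and the left side vanishes by Lemma 1. If $N\le h/(128\beta L)$,
the left side is at most $\beta\Delta(v)$ by Lemma 1(ii).

In the remaining case $N\ge4$ and $N>h/(128\beta L)$. The even integer
$M=2\lfloor N/4\rfloor$ lies in $[N/3,N/2]$, so
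$$G(v)\ge E(N)-E(M)\ge\frac{\eps LN}2-\frac{2c_0\beta h^2}N
\ge\Big(\frac{\eps}{256\,\beta^3L}-256\,c_0\Big)\beta^2Lh .$$
The last bracket is at least $60^3/256-512>8\pi^2$. This proves (\ref{PL}),
because $\|P_v\Lambda v\|^2\le\|\Lambda v\|^2=4\pi^2h$ by (\ref{Lam}).\eop

\section{Periodicity of the minimizers: the two-dimensional problem}\label{sec5}

Let $u$ be admissible; we may assume that $\EE(u)<\infty$. Since
$u\in H^1(0,L;L^2(\TT))$, the map $x\mapsto u(x)\in L^2(\TT)$ is absolutely
continuous on $[0,L]$, and it is strongly differentiable at almost every $x$,
with derivative $u_x(x)$. Since $\int_0^LN(x)\,dx<\infty$, almost every slice
$u(x)$ is a sawtooth with $N(x)$ corners. By continuity all slices, including
$u(0)$, are $1$-Lipschitz.

The last ingredient is the familiar compatibility condition $(u_x)_y=(u_y)_x=0$
inside a twin. We state it in a form that requires no regularity of the twin
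boundaries.

\medskip\noindent
{\bf Lemma 3.} {\it For almost every $x$, the function $u_x(x)$ is constant on
each facet of $u(x)$, that is, $u_x(x)=P_{u(x)}u_x(x)$.}

\medskip
We complete the proof of the theorem first, and then prove the lemma.

\medskip\noindent
{\sc Proof of Theorem 1.} Let $\Phi(x)=H(u(x))$. By (\ref{Lam}), for all
$x,x'\in[0,L]$,
$$\Phi(x')-\Phi(x)=\big(\Lambda u(x')+\Lambda u(x),\,u(x')-u(x)\big),\qquad
\|\Lambda u(x)\|\le2\pi\sqrt h .$$
Hence $\Phi$ is absolutely continuous on $[0,L]$. As $x'\to x$, the function
$\Lambda u(x')$ tends weakly to $\Lambda u(x)$, since it is bounded in $L^2$ and
its Fourier coefficients converge. Together with Lemma 3, this gives
$$\Phi'(x)=2\big(\Lambda u(x),u_x(x)\big)
=2\big(P_{u(x)}\Lambda u(x),u_x(x)\big)$$
for almost every $x$. By Young's inequality and Lemma 2,
\begin{equation}\label{der}
\beta|\Phi'(x)|\le2\beta^2\|P_{u(x)}\Lambda u(x)\|^2+\frac12\|u_x(x)\|^2
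\le\frac{G(u(x))}L+\frac12\|u_x(x)\|^2 .
\end{equation}
Now insert $\Phi(0)\ge\frac1L\int_0^L\Phi-\int_0^L|\Phi'|$ in (\ref{E}). Using
the definition of $G$ and then (\ref{der}),
$$\EE(u)-E^*\ge\int_0^L\Big(\frac{G(u(x))}L+\|u_x(x)\|^2-\beta|\Phi'(x)|\Big)dx
\ge\frac12\int_0^L\|u_x(x)\|^2\,dx ,$$
which is (\ref{main}).

Since $\EE(w_{M^*})=E^*$, the minimum of $\EE$ is $E^*$. By (\ref{main}), $u$ is
a minimizer if and only if $u(x,y)=v(y)$ for a sawtooth $v$ with $G(v)=0$. These
sawtooth functions were identified after (\ref{G}).\eop

\noindent{\sc Proof of Lemma 3.} Let $X_n$ be the set of $x$ for which $u(x)$ is
a sawtooth with $n$ corners. The sets $X_n$ cover almost all of $[0,L]$, and
each has at most countably many isolated points. It is therefore enough to
consider a point of differentiability $x\in X_n$ which is the limit of points
$x_k\in X_n\setminus\{x\}$.

Along a subsequence, the $n$ corners of $u(x_k)$ converge; let $Z\subset\TT$ be
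the set of their limits. Outside $Z$, the function $u(x)$ is locally an $L^2$
limit of affine functions, and so it is locally affine. Thus $Z$ contains the
$n$ corners of $u(x)$. Having at most $n$ elements, it contains nothing else.

Let $J$ be a compact interval of positive length inside a facet of $u(x)$. For
large $k$, the function $u(x_k)$ is affine on $J$ with slope $\pm1$, and
convergence in $L^2(J)$ forces this slope to be that of $u(x)$. The difference
quotients $(u(x_k)-u(x))/(x_k-x)$ are then constant on $J$, and so is their
limit $u_x(x)$.\eop

\end{document}
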